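# On the irreducibility of the Gorenstein locus of the punctual Hilbert scheme in degree at most nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casnati and Notari proved that the Gorenstein locus of the Hilbert scheme of $d\le 9$ points in $\mathbb P^N_k$ is irreducible when $\operatorname{char}(k)\ne2,3$. We give a short proof, valid in every characteristic. It rests on adding a projector to one of several commuting matrices, and it needs no classification or structure theorem. We also recover their description of the singular locus for $d\le 8$.

## 1. Introduction and notation

Fix an algebraically closed field $k$ and integers $d,N\ge1$. The Hilbert scheme $\mathcal Hilb_d(\mathbb P^N_k)$ of finite subschemes of degree $d$ is connected by a theorem of R. Hartshorne [Ha]. J. Fogarty showed that it is smooth and irreducible for $N=2$ (see [Fo]), and A. Iarrobino that it is reducible for $N\ge3$ and $d$ large (see [Ia1]). For $N\ge4$ a second component already appears in degree $8$ (see [C–E–V–V]).

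The open subset $\mathcal Hilb^G_d(\mathbb P^N_k)$ of Gorenstein subschemes stays irreducible for longer. The main theorem of G. Casnati and R. Notari in [C–N1] is the case $\operatorname{char}(k)\ne2,3$ of the following statement.

**Theorem A.** *In any characteristic, $\mathcal Hilb^G_d(\mathbb P^N_k)$ is irreducible for all $d\le9$ and all $N$.*

Their proof classifies the local Gorenstein algebras of degree at most $9$ and embedding dimension at least $4$, and deforms each normal form. With J. Jelisiejew they later reached $d\le13$, again for $\operatorname{char}(k)\ne 2,3$ (see [C–J–N]). There the classification is replaced by inverse systems, the symmetric decomposition of the Hilbert function of [Ia2], standard forms of dual generators and flatness criteria for ray families. Both proofs also need the smoothability of Gorenstein algebras of embedding dimension $3$, which comes from the Buchsbaum–Eisenbud theorem [B–E]. In characteristic $0$ all the components for $d=9,10$ are determined in [G–K–Š], where the Gorenstein case is quoted from [C–J–N].

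Our proof is confined to $d\le 9$, but it uses none of these results. For a local Gorenstein algebra $(A,\mathfrak M)$ we simply compare the ideals $\mathfrak M^2$ and $0:\mathfrak M^2$. One lemma on commuting matrices, proved in Section 2, breaks $\operatorname{Spec}(A)$ into smaller pieces in all cases but one (Section 3). The remaining algebras lie in an irreducible family containing $k[x,y,z]/(x^2,y^2,z^2)$ (Section 4). Theorem A follows by induction at the start of Section 5.

The rest of Section 5 is not needed for Theorem A. It gives a direct proof of the second theorem of [C–N1], obtained there for $\operatorname{char}(k)\neq2,3$.

**Theorem B.** *Let $\operatorname{char}(k)\ne2$ and $d\le8$. The singular points of $\mathcal Hilb^G_d(\mathbb P^N_k)$ are exactly the schemes having a point of embedding dimension at least $4$.*

Several ideas are borrowed.

- Perturbing a matrix inside the centralizer of another is the classical way of proving that the variety of commuting pairs is irreducible (see [M–T], [Gu]). For commuting matrices in the study of Hilbert schemes see, e.g., [G–K–Š].
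- The splitting in Proposition 3.2 is a coordinate-free form of the removal of a square (compare [Sa], Remark 4.5 in the arXiv version of [C–N1], and [C–J–N]). The families splitting $A$ in Propositions 3.2 and 3.3 are in essence ray families in the sense of [C–J–N]. Writing them with matrices makes flatness automatic and normal forms unnecessary.
- Testing an irreducible family at one unobstructed point, as in Section 4, is the method of [C–E–V–V] and [C–N2].

### Notation

An *algebra* is a commutative unital $k$-algebra of finite dimension $d$, its *degree*. We identify an element with the operator of multiplication by it.

An algebra $A$ is Gorenstein if and only if it has a linear form $\varphi$ such that the pairing $(a,b)\mapsto\varphi(ab)$ is non-degenerate (see [Ei], Chapter 21). The orthogonal of an ideal $I$ is then its annihilator $0:I$, so $\dim_k(0:I)=\dim_k(A/I)$.

If $A$ is local with maximal ideal $\mathfrak M$, we set
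$$n:=\dim_k(\mathfrak M/\mathfrak M^2),\qquad \operatorname{Soc}(A):=0:\mathfrak M,\qquad W:=0:\mathfrak M^2 .$$
Thus for $A$ local and Gorenstein
$$\dim_k\operatorname{Soc}(A)=1,\qquad \dim_kW=n+1,\qquad \mathfrak MW\subseteq\operatorname{Soc}(A).\tag{1.1}$$
If moreover $n\ge2$, then $\mathfrak M\neq\operatorname{Soc}(A)$, that is $\mathfrak M^2\ne0$. Hence $W\subseteq\mathfrak M$ and $\operatorname{Soc}(A)\subseteq\mathfrak M^2$.

## 2. The locus $\mathcal Hilb^{gen}_d(\mathbb P^N_k)$

Let $\mathcal Hilb^{gen}_d(\mathbb P^N_k)$ be the closure of the locus of $d$ distinct points. It is irreducible of dimension $dN$.

A *family* is a sheaf of algebras, locally free of rank $d$, over an irreducible variety. We say that $A$ is a *limit* of algebras with a given property if it is a fibre of a family whose general fibre has that property. We call $A$ *smoothable* if it is a limit of reduced algebras, and *cleavable* if it is a limit of non-local algebras.

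If one fibre of a family is Gorenstein, so is the general one, because non-degeneracy is an open condition. The next lemma is standard.

**Lemma 2.1.** *A subscheme $X=\operatorname{Spec}(A)\subseteq\mathbb P^N_k$ lies in $\mathcal Hilb^{gen}_d(\mathbb P^N_k)$ if and only if $A$ is smoothable. Limits and finite products of smoothable algebras are smoothable.*

*Proof.* Choose an affine chart containing $X$. Given a family with fibre $A$ at a point $o$, lift the $N$ coordinate functions from $A$ to sections near $o$. By Nakayama's lemma they generate the family near $o$. They therefore define a morphism from a neighbourhood of $o$ to $\mathcal Hilb_d(\mathbb P^N_k)$ which sends $o$ to $X$.

Since $\mathcal Hilb^{gen}_d(\mathbb P^N_k)$ is closed, it contains $X$ if the general fibre is reduced. The universal family gives the converse. The same morphism now shows that a limit of smoothable algebras is smoothable. For products, take the product of the families over the product of their bases. ∎

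Our main tool is the following.

**Lemma 2.2.** *Let $A$ be generated by $x,y_1,\dots,y_r$. If a $k$-linear projector $E\ne0,1$ of $A$ commutes with $y_1,\dots,y_r$, then $A$ is cleavable.*

*Proof.* The operators $x+tE,y_1,\dots,y_r$ on the free $k[t]$-module $A[t]$ commute. They make it a module over $k[t][X,Y_1,\dots,Y_r]$.

Choose $d$ monomials in $X,Y_1,\dots,Y_r$ which, applied to $1$, give a basis at $t=0$. They give a basis over an open neighbourhood $T$ of $0$ in $\mathbb A^1_k$. Over $T$ the module is thus cyclic, hence a quotient ring of $\mathcal O_T[X,Y_1,\dots,Y_r]$. This is a family with fibre $A$ at $0$, in which multiplication by $X$ is $x+tE$.

Having at least two distinct eigenvalues is an open condition on matrices. It holds for $E$, hence for $E+t^{-1}x$ and for $x+tE$ when $t$ is general. In a local algebra every element has a single eigenvalue, so the general fibre is not local. ∎

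**Corollary 2.3.** *Let $d\ge2$. If there are $x,u\in A$ with $u^2\ne0$ and $A=k[x]+(0:u)$, then $A$ is cleavable.*

*Proof.* Since $u\notin 0:u$, there is a projector $E$ onto $ku$ whose kernel contains the ideal $0:u$. For $y\in 0:u$ we have $yE=0=Ey$. Apply Lemma 2.2 with $y_1,\dots,y_r$ a basis of $0:u$. ∎

## 3. $k$-Algebras which can be cleaved

In this section $A$ is local. We distinguish three cases.

**Proposition 3.1.** *If $n=1$ or $n=2$, then $A$ is cleavable.*

*Proof.* Let $x,y\in\mathfrak M$ generate $A$. If the nilpotent operator $y$ has a single Jordan block, then $yA=\mathfrak M$, so $A=k[y]$, and we replace $(x,y)$ by $(y,0)$. Since $d\ge2$, we may therefore assume that $y$ has at least two Jordan blocks. Apply Lemma 2.2 to the projector onto one block along the others. ∎

**Proposition 3.2.** *If $A$ is Gorenstein, $n\ge2$ and $W\not\subseteq\mathfrak M^2$, then $A$ is a limit of cleavable algebras.*

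*Proof.* Pick $u\in W\setminus\mathfrak M^2$. If $u^2\ne0$, then $u\mathfrak M=ku^2$ by (1.1), so $\mathfrak M=ku+(0:u)$. Corollary 2.3 with $x=u$ shows that $A$ itself is cleavable.

If $u^2=0$, let $s$ span $\operatorname{Soc}(A)$. Take a linear form $\lambda$ on $A$ which vanishes on $k+\mathfrak M^2$ and has $\lambda(u)=1$. For $t\in k$ set
$$a*b:=ab+t\lambda(a)\lambda(b)s .$$
This product is commutative with unit $1$, and $(a*b)*c=abc$ for $a,b,c\in\mathfrak M$. It therefore defines a family of local algebras with maximal ideal $\mathfrak M$, whose fibre at $0$ is $A$. The general fibre is Gorenstein and satisfies $u*\mathfrak M*\mathfrak M=0$ and $u*u=ts\ne0$. It is cleavable by the argument of the first paragraph. ∎

**Proposition 3.3.** *If $A$ is Gorenstein and $W$ is a hyperplane of $\mathfrak M^2$, then $A$ is cleavable.*

*Proof.* For every $v\in\mathfrak M^2\setminus W$ we have $\mathfrak M^2=W\oplus kv$, and hence
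$$kv^2=v\mathfrak M^2\ne0 .$$
Choose $x,y\in\mathfrak M$ with $xy\notin W$. Then $x^2y^2\ne0$, so $x^2\notin W$. Therefore $\mathfrak M^2=W\oplus kx^2$ and $x^4\ne0$. The one-dimensional module $\mathfrak M^2/W$ is killed by $\mathfrak M$, so $x^3\in W$. By (1.1), $\operatorname{Soc}(A)=kx^4$.

Let $a\in\mathfrak M$. There is $\alpha\in k$ with $x(a-\alpha x)\in W$. By (1.1) again, $x^2(a-\alpha x)=\beta x^4$ for some $\beta\in k$. Thus $a-\alpha x-\beta x^2\in0:x^2$, and Corollary 2.3 applies with $u=x^2$. ∎

## 4. $k$-Algebras with Hilbert function $(1,3,3,1)$

The only algebras which will escape Section 3 have this Hilbert function. We treat them all at once.

**Proposition 4.1.** *A local Gorenstein algebra $A$ with $d=8$, $n=3$ and $\mathfrak M^4=0$ is smoothable.*

*Proof.* Let $B:=k[x,y,z]/(x,y,z)^4$, with maximal ideal $\mathfrak N$. For a linear form $\varphi$ on $B$, the kernel of the pairing $(f,g)\mapsto\varphi(fg)$ is an ideal $I_\varphi$. The pairing vanishes on $\mathfrak N^2\times\mathfrak N^2$, and $\mathfrak N^2$ has codimension $4$. In a suitable basis its matrix is thus supported on four rows and four columns, so its rank is at most $8$.

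Hence the forms $\varphi$ giving rank exactly $8$ make up an open, and so irreducible, subset $U$ of the vector space $B^\vee$. As the rank is constant on $U$, the quotients $B/I_\varphi$ form a family. It defines a morphism
$$h\colon U\longrightarrow\mathcal Hilb_8(\mathbb P^3_k).$$
Every Gorenstein quotient of $B$ of degree $8$ is a fibre, as one sees by pulling its non-degenerate linear form back to $B$. In particular $A$ is a fibre, and so is $C:=k[x,y,z]/J$, where $J:=(x^2,y^2,z^2)$.

The ideals $(x^2-tx,\,y^2-ty,\,z^2-tz)$ show that $\operatorname{Spec}(C)$ lies in $\mathcal Hilb^{gen}_8(\mathbb P^3_k)$, which has dimension $24$. The tangent space $\operatorname{Hom}(J,C)$ to the Hilbert scheme at this point has dimension at most $3\cdot8=24$, because $J$ has three generators. So the Hilbert scheme is smooth of dimension $24$ there, and $\mathcal Hilb^{gen}_8(\mathbb P^3_k)$ contains a neighbourhood of the point.

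The closed set $h^{-1}(\mathcal Hilb^{gen}_8(\mathbb P^3_k))$ therefore contains a non-empty open subset of $U$. It must be all of $U$, so $A$ is smoothable. ∎

## 5. Irreducibility and singularities of $\mathcal Hilb^G_d(\mathbb P^N_k)$

*Proof of Theorem A.* We show by induction on $d\le9$ that every Gorenstein algebra $A$ of degree $d$ is smoothable. By Lemma 2.1, $\mathcal Hilb^G_d(\mathbb P^N_k)$ is then a non-empty open subset of the irreducible $\mathcal Hilb^{gen}_d(\mathbb P^N_k)$.

The case $d=1$ is trivial, so let $d\ge 2$. A non-local Gorenstein algebra of degree $d$ is a product of smaller Gorenstein algebras, and is smoothable by induction. By Lemma 2.1 and the openness of the Gorenstein condition, the same follows for the cleavable Gorenstein algebras of degree $d$, and then for those which are limits of cleavable algebras.

We may thus assume that $A$ is local and, by Propositions 3.1 and 3.2, that $n\ge3$ and $W\subseteq\mathfrak M^2$. Now (1.1) gives
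$$0\le\dim_k(\mathfrak M^2/W)=(d-n-1)-(n+1)=d-2n-2\le1 .$$
If this dimension is $1$, Proposition 3.3 applies. If it is $0$, then $n=3$, $d=8$ and $\mathfrak M^4=\mathfrak M^2W=0$, so Proposition 4.1 applies. ∎

We turn to the singular locus. Call an algebra *unobstructed* if its flat deformations over local Artinian $k$-algebras lift along all surjections $R'\to R$ with one-dimensional kernel. Generators and idempotents lift to such deformations. Hence, by the infinitesimal criterion, a finite scheme $X\subseteq\mathbb P^N_k$ is a smooth point of the Hilbert scheme if and only if all its local rings are unobstructed.

The next statement is classical (see [B–E], [K–MR]). We prove it with symmetric matrices, as used for self-dual modules in [Je], and with the familiar potential $\operatorname{tr}(X_1[X_2,X_3])$ (see [B–B–S]).

**Proposition 5.1.** *If $\operatorname{char}(k)\ne2$, a local Gorenstein algebra $A$ with $n\le3$ is unobstructed.*

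*Proof.* Take a deformation over $R$, and let $R'\to R$ have kernel $k\varepsilon$. A lift of $\varphi$ gives a non-degenerate symmetric pairing on the deformation. It has an orthonormal basis, since $2$ is invertible and the units of $R$ are squares. In this basis three generators act by commuting symmetric matrices.

Lift these to symmetric matrices $\tilde X_i$ over $R'$, for $i\in\mathbb Z/3$, and let $X_i$ be their reductions to $k$. Then $[\tilde X_{i+1},\tilde X_{i+2}]=\varepsilon\omega_i$ with $\omega_i$ skew-symmetric over $k$. The Jacobi identity gives $\sum_i[X_i,\omega_i]=0$.

Replacing $\tilde X_i$ by $\tilde X_i-\varepsilon\xi_i$, for arbitrary matrices $\xi_i$, changes $\omega$ into $\omega-D\xi$, where
$$(D\xi)_i:=[X_{i+1},\xi_{i+2}]+[\xi_{i+1},X_{i+2}].$$
Commuting lifts still have a cyclic vector, so they lift the deformation, as in Lemma 2.2. It thus suffices to show that $\omega\in\operatorname{im}(D)$. The map $D$ is the Hessian of $\operatorname{tr}(X_1[X_2,X_3])$, so it is self-adjoint for the non-degenerate pairing $\sum_i\operatorname{tr}(\xi_i\eta_i)$. Hence $\operatorname{im}(D)=\ker(D)^\perp$.

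Let $\eta\in\ker(D)$. The matrices $X_i+t\eta_i$ commute modulo $t^2$, so they are multiplication operators of a first-order deformation of $A$. On this deformation $\varphi$ induces a symmetric pairing, with matrix $1+tH$, for which they are self-adjoint. This means $\eta_i-\eta_i^{T}=[X_i,H]$. As $\omega_i$ is skew-symmetric,
$$2\sum_i\operatorname{tr}(\omega_i\eta_i)=\sum_i\operatorname{tr}(\omega_i[X_i,H])=\operatorname{tr}\Big(H\sum_i[\omega_i,X_i]\Big)=0 .$$
So $\omega\in\ker(D)^\perp$. ∎

**Proposition 5.2.** *A local Gorenstein algebra $A$ with $n\ge4$ and $d\le2n$ is obstructed.*

*Proof.* We have $\dim_k\mathfrak M^2\le n-1=\dim_kW-2$, so there are $a_1,a_2\in W$ independent modulo $\mathfrak M^2$. By (1.1), each $0:a_i$ contains $\mathfrak M^2$ and has codimension at most $1$ in $\mathfrak M$. As $n\ge4$, there are $b_1,b_2\in\mathfrak M$, independent modulo $\mathfrak M^2$, with all $a_ib_j=0$.

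Let $s$ span $\operatorname{Soc}(A)$. For $u\in W$ define a linear form $\lambda_u$ on $A$ by $\lambda_u(1)=0$ and $ua=\lambda_u(a)s$ for $a\in\mathfrak M$. The map $W\to(\mathfrak M/\mathfrak M^2)^\vee$, $u\mapsto\lambda_u$, has kernel $ks$, so it is onto by (1.1). In particular $Wa_1\ne0$. For general $u,v\in W$ we therefore have $uv\ne0$, and the matrices
$$P:=\begin{pmatrix}\lambda_u(a_1)&\lambda_v(a_1)\\ \lambda_u(a_2)&\lambda_v(a_2)\end{pmatrix},\qquad Q:=\begin{pmatrix}\lambda_u(b_1)&\lambda_v(b_1)\\ \lambda_u(b_2)&\lambda_v(b_2)\end{pmatrix}$$
are invertible. Set
$$\mu(a,b):=\lambda_u(a)\lambda_u(b)\,u+\lambda_v(a)\lambda_v(b)\,v .$$
For $a,b,c\in\mathfrak M$ we have $\mu(ab,c)=0$, and $\mu(a,b)c$ is symmetric in $a,b,c$. Hence $ab+t\mu(a,b)$ defines a deformation of $A$ over $k[t]/(t^2)$.

Suppose that it lifts to $k[t]/(t^3)$, and choose lifts $\tilde a_i,\tilde b_j$ of $a_i,b_j$. Then $\tilde a_i\tilde b_j\equiv t\mu(a_i,b_j)$ modulo $t^2$, while $\det(\tilde a_i\tilde b_j)=0$ identically. By flatness $\det(\mu(a_i,b_j))=0$ in $A$. But
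$$\det(\mu(a_i,b_j))=\det\big(P\operatorname{diag}(u,v)\,Q^{T}\big)=\det(P)\det(Q)\,uv\ne0 ,$$
a contradiction. ∎

*Proof of Theorem B.* A local ring of $X$ with $n\le3$ is unobstructed by Proposition 5.1. One with $n\ge4$ has degree at most $8\le2n$, so it is obstructed by Proposition 5.2. ∎
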